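# Cover Relations in Gaussian Posets

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that every element of a Gaussian poset covers at most two elements and is covered by at most two elements. If the poset is connected and has $r$ minimal elements, then the cover relations between any two consecutive ranks form exactly $r$ paths, possibly together with some cycles.

We also prove a sum-of-squares identity at every rank. It shows that at most $8r$ pairs in a rank violate the diamond property of distributive lattices, however large that rank is. It also reduces Stanley's question of whether a connected Gaussian poset is a distributive lattice to a count of covers at single elements. These results need no hypothesis beyond the product formula. They fall short of the conjecture that all connected Gaussian posets are minuscule.

## Preface

MacMahon's formula for plane partitions in a box writes the generating function for bounded $P$-partitions of a rectangle as a product. Stanley [6, 7] called a poset *Gaussian* if it has a formula of the same shape. Minuscule posets are Gaussian by work of Proctor and Stanley [4]. The connected ones are the rectangles, the shifted staircases, the double-tailed diamonds and two exceptional posets. Stanley [7] asks whether there are other connected Gaussian posets, and in particular whether each must be a distributive lattice. It is conjectured that there are no others; see Rush and Shi [5, Remark 7.2], and Hopkins [3] for related product formulas.

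The closest earlier results that we know of are in Stanley's exercise [7]. A connected Gaussian poset is graded, its ranks determine the exponents in the product, and an element of the second rank covers only one minimal element. The last statement concerns the bottom of the poset. We obtain restrictions at every rank.

We first rewrite the product formula as an identity for $P$-partitions with two colors. The identity has a free parameter, which we choose so that the change of color takes place near a prescribed rank. The coefficients of $q$ and $q^2$ then describe the cover relations at that rank. Each is a rational function of one variable, and the product formula says that it has no pole at infinity.

Chapter 1 sets up the expansion and Chapter 2 draws the conclusions. We do not complete the classification, and Theorem 2.3.1 identifies the configuration that would have to be excluded to answer the lattice question.

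# Chapter 1. Two-Colored $P$-partitions

This chapter converts the definition of a Gaussian poset into a separate identity for each rank. Section 1.1 fixes notation and states the facts we take from Stanley. Section 1.2 introduces the two colors, and Section 1.3 centers the resulting formula at a rank.

## 1.1. Gaussian posets

For a finite poset $P$ and an integer $m\ge 0$, let
$$G_m(P)=\sum_f q^{|f|},\qquad |f|=\sum_{v\in P}f(v),$$
where $f$ runs over the order-reversing maps $P\to\{0,1,\dots,m\}$.

**Definition 1.1.1.** A poset $P$ with $n$ elements is *Gaussian* if there are positive integers $h_1,\dots,h_n$ such that, for every $m\ge0$,
$$G_m(P)=\prod_{i=1}^n\frac{1-q^{m+h_i}}{1-q^{h_i}}.$$

**Theorem 1.1.2** (Stanley [7]). A poset is Gaussian if and only if each of its connected components is Gaussian. If $P$ is connected and Gaussian, then all its maximal chains have the same length, and the $h_i$ are the ranks $\rho(v)$, $v\in P$, where minimal elements have rank $1$.

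From now on $P$ is connected and Gaussian, with ranks $1,\dots,s$. Let $P_j$ be the set of elements of rank $j$. Put $r_j=|P_j|$ and $r=r_1$, with $r_j=0$ outside $1\le j\le s$. We write $d(v)$ for the number of lower covers of $v$ and $u(v)$ for the number of upper covers.

## 1.2. The two-colored formula

Let $\mathcal X$ be the totally ordered set
$$0^-<1^-<2^-<\cdots<2^+<1^+<0^+.$$
A *two-colored $P$-partition* is an order-preserving map $f:P\to\mathcal X$. An element $v$ has weight $\theta q^{\rho(v)+a}$ if $f(v)=a^-$, and weight $q^a$ if $f(v)=a^+$. The weight $\operatorname{wt}(f)$ is the product of these weights.

Splitting a $P$-partition along a concatenation of alphabets is standard; see Gessel [2]. The identity used in the next proof is also a specialization of Brion's vertex decomposition [1] for the order polytope. We give a direct argument.

**Theorem 1.2.1.** As polynomials in $\theta$ over $\mathbb Q[[q]]$,
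$$\sum_f \operatorname{wt}(f)=\prod_{v\in P}\frac{1+\theta q^{\rho(v)}}{1-q^{\rho(v)}}. \tag{1}$$

*Proof.* We work in the incidence algebra of the lattice of order ideals of $P$. For ideals $I\subseteq J$, put $\zeta_t(I,J)=t^{|J\setminus I|}$. By the formula for the Möbius function of a distributive lattice, the inverse of $\zeta_t$ is
$$\mu_t(I,J)=\begin{cases}(-t)^{|J\setminus I|}&\text{if }J\setminus I\text{ is an antichain},\\0&\text{otherwise.}\end{cases}$$
Listing the level sets of an order-reversing map from the largest value to the smallest gives
$$G_m(P)=(\zeta_{q^m}\cdots\zeta_q\zeta_1)(\varnothing,P).$$
Both $\zeta_{q^k}$ and $\mu_{q^k}$ are congruent to the identity modulo $q^k$. The following infinite products therefore converge, and
$$\zeta_{q^m}\cdots\zeta_1=(\mu_{q^{m+1}}\mu_{q^{m+2}}\cdots)(\cdots\zeta_{q^2}\zeta_q\zeta_1).$$

The second factor, evaluated at $(I,P)$, counts order-reversing maps $P\setminus I\to\mathbb N$ by their sum. These are the order-preserving maps into the plus letters.

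The first factor, evaluated at $(\varnothing,I)$, is $(-1)^{|I|}\sum_g q^{|g|}$, summed over strictly order-preserving maps $g:I\to\{m+1,m+2,\dots\}$. Since $P$ is graded and $I$ is an ideal, $g\mapsto g-m-\rho$ is a bijection onto the weakly order-preserving maps $I\to\mathbb N$. These are the order-preserving maps into the minus letters, weighted with $\theta=-q^m$.

Summing over $I$ shows that the left side of (1) equals $G_m(P)$ at $\theta=-q^m$. So does the right side, by Theorem 1.1.2. The two polynomials agree at infinitely many points of an integral domain, so they are equal. ∎

## 1.3. Centering at a rank

Fix $j$ with $1\le j\le s$. Let $x$ be an indeterminate, put $y=1-x$, and substitute $\theta=q^{-j}x/y$ in (1). Multiply the weight of each element of rank $j$ by $y$. For $k\geq1$, multiply the weight of each element of rank $j-k$ by $q^ky/x$. The weights become:

| rank of $v$ | $f(v)=a^-$ | $f(v)=a^+$ |
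|---|---|---|
| $j+k$ | $(x/y)\,q^{k+a}$ | $q^a$ |
| $j$ | $x\,q^a$ | $y\,q^a$ |
| $j-k$ | $q^a$ | $(y/x)\,q^{k+a}$ |

Let $Z_j\in\mathbb Q(x)[[q]]$ be the sum of the new weights of all two-colored $P$-partitions. Applying the same operations to the right side of (1) gives the following corollary.

**Corollary 1.3.1.** We have
$$Z_j=\prod_{k\ge1}\frac{\bigl(1+\frac xy q^k\bigr)^{r_{j+k}}\bigl(1+\frac yx q^k\bigr)^{r_{j-k}}}{(1-q^k)^{r_k}}. \tag{2}$$
In particular, the coefficient of each power of $q$ is bounded as $x\to\infty$.

We call the exponent of $q$ in the weight of an element, or of a map, its *cost*. A map has cost zero exactly when it sends the ranks below $j$ to $0^-$, the ranks above $j$ to $0^+$, and each element of $P_j$ to either $0^-$ or $0^+$.

The two choices for an element of $P_j$ have weights $x$ and $y$, which add to $1$. We therefore regard them as independent random choices and write $\mathbb E$ for expectation. All expectations below are rational functions of $x$, so identities obtained for $0<x<1$ remain valid as $x\to\infty$.

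For $z\in P_{j+1}$ and $w\in P_{j-1}$, define
$$X_z=\frac1y\,\mathbf 1[\text{all lower covers of }z\text{ are at }0^-],$$
$$X_w=\frac1x\,\mathbf 1[\text{all upper covers of }w\text{ are at }0^+].$$
Thus $\mathbb EX_z=x^{d(z)}/y$ and $\mathbb EX_w=y^{u(w)}/x$. Put $X=\sum_e X_e$, where $e$ runs over $P_{j-1}\cup P_{j+1}$.

# Chapter 2. The Local Structure

We now compute the first two nonconstant coefficients of $Z_j$ from the definition and compare them with (2). Section 2.1 uses the coefficient of $q$ to bound the number of covers. Section 2.2 uses the coefficient of $q^2$ to compare common upper covers with common lower covers. Section 2.3 applies both to Stanley's question about lattices.

## 2.1. The number of covers

**Lemma 2.1.1.** For $1\le j\le s$,
$$r_j+\sum_{z\in P_{j+1}}\frac{x^{d(z)}}{y}+\sum_{w\in P_{j-1}}\frac{y^{u(w)}}{x}=r+r_{j+1}\frac xy+r_{j-1}\frac yx. \tag{3}$$

*Proof.* The right side is the coefficient of $q$ in (2). In a map of cost one, exactly one element has positive cost.

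If this element lies in $P_j$, its value is $1^-$ or $1^+$, and the other elements of $P_j$ are unrestricted. These maps contribute $r_j(x+y)=r_j$.

Suppose instead that its rank exceeds $j$. Its value is not $0^+$, so no element below it has value $0^+$. It must therefore be some $z\in P_{j+1}$, with all its lower covers at $0^-$. The possible values of $z$ are $1^+$ and $0^-$, with total weight $q(1+x/y)=q/y$. These maps contribute $\mathbb EX_z$.

The case of rank less than $j$ is symmetric. Hence the coefficient of $q$ is $r_j+\mathbb EX$. ∎

**Theorem 2.1.2.** Every element of a Gaussian poset has at most two lower covers and at most two upper covers.

*Proof.* By Theorem 1.1.2 we may assume that the poset is connected. Multiplying (3) by $xy$ shows that
$$F(x)=\sum_{z\in P_{j+1}}x^{d(z)+1}+\sum_{w\in P_{j-1}}(1-x)^{u(w)+1}$$
has degree at most two. Let $\alpha_i$ count the $z$ with $d(z)=i$, and let $\beta_i$ count the $w$ with $u(w)=i$. Suppose that the largest index $M$ with $\alpha_M+\beta_M>0$ is at least $3$.

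The coefficient of $x^{M+1}$ in $F$ is $\alpha_M+(-1)^{M+1}\beta_M$. It vanishes, so $M$ is even and $\alpha_M=\beta_M>0$. The coefficient of $x^M$ is then
$$\alpha_{M-1}+(M+1)\beta_M+\beta_{M-1}>0,$$
contrary to $\deg F\le2$. Letting $j$ vary proves the theorem. ∎

For $1\le j<s$, let $L_j$ be the graph of cover relations on $P_j\cup P_{j+1}$.

**Theorem 2.1.3.** Let $P$ be a connected Gaussian poset with $r$ minimal elements.

1. For $1\le j\le s$, exactly $r_j-r$ elements of $P_{j+1}$ have two lower covers, and exactly $r_j-r$ elements of $P_{j-1}$ have two upper covers.
2. Each $L_j$ is a disjoint union of exactly $r$ paths and possibly some cycles.
3. We have $r_s=r$ and $|r_{j+1}-r_j|\le r$. Consequently $|P|\le r\lfloor (s+1)^2/4\rfloor$.

*Proof.* Let $\alpha$ and $\beta$ be the two numbers counted in (1). Since $x^2/y=x/y-x$ and $y^2/x=y/x-y$, equation (3) reduces to
$$r_j-r=\alpha x+\beta(1-x).$$
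Hence $\alpha=\beta=r_j-r$.

Every vertex of $L_j$ has degree one or two, so its components are paths and cycles. It has $r_j+r_{j+1}$ vertices and $r_{j+1}+(r_j-r)$ edges. The difference, $r$, is the number of paths.

Taking $j=s$ in the first assertion gives $r_s=r$. A cycle of $L_j$ has equally many vertices in its two ranks, and for a path the two numbers differ by at most one. Thus $|r_{j+1}-r_j|\le r$, and so $r_j\le r\min(j,s+1-j)$. Summing over $j$ gives the bound on $|P|$. ∎

The case $j=1$ of the first assertion is Stanley's result on the second rank. The bound on $|P|$ is attained by the rectangles whose sides differ by at most one.

## 2.2. A sum of squares

For distinct $v,v'\in P_j$, let $a(v,v')$ be their number of common upper covers and $b(v,v')$ their number of common lower covers. Put
$$a(v)=\sum_{v'\ne v}a(v,v'),\qquad b(v)=\sum_{v'\ne v}b(v,v').$$
By Theorem 2.1.2, $a(v)$ counts the upper covers of $v$ that have a second lower cover. Likewise $b(v)$ counts the lower covers of $v$ that have a second upper cover. Define
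$$\delta(v,v')=a(v,v')-b(v,v'),\qquad \delta(v)=a(v)-b(v).$$

In a distributive lattice, two distinct elements have a common upper cover exactly when they have a common lower cover, and these covers are unique. Thus $\delta(v,v')=0$ there. We call this equality the *diamond property* for the pair.

**Theorem 2.2.1.** For every rank $j$ of a connected Gaussian poset,
$$\sum_{\{v,v'\}\subseteq P_j}\delta(v,v')^2=\sum_{v\in P_j}\delta(v)^2, \tag{4}$$
where the first sum is over unordered pairs of distinct elements.

*Proof.* All estimates refer to $x\to\infty$. By Theorem 2.1.2, each $X_e$ satisfies $\mathbb EX_e=O(x)$ and $\mathbb EX_e^2=O(1)$. By (3), we have $\mathbb EX=O(1)$.

We divide the maps of cost two into five classes. In the second, third and fourth we describe the case above rank $j$. The case below is symmetric.

(i) All the cost lies in $P_j$. The contribution is the constant $\binom{r_j+1}{2}$.

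(ii) Some $v\in P_j$ and some $z\in P_{j+1}$ each have cost one. If $z$ does not cover $v$, the contribution is $\mathbb EX_z$. If it does, then $z$ must be at $1^+$, and the contribution is $x^{d(z)-1}$.

(iii) One element $z\in P_{j+1}$ has cost two. It is at $2^+$ or $1^-$, and its lower covers are at $0^-$. The contribution is $\mathbb EX_z$.

(iv) An element of rank at least $j+2$ has positive cost. Then so does every element below it of rank greater than $j$. The element therefore has rank $j+2$, is at $1^+$, and has a single lower cover $z$, of cost one. The contribution is again $\mathbb EX_z$.

(v) Two distinct elements $e,e'$ of $P_{j-1}\cup P_{j+1}$ each have cost one. The contribution is $\mathbb E[X_eX_{e'}]$.

The first four classes contribute $O(x)$ in total. The last contributes
$$\frac12\Bigl(\mathbb E[X^2]-\sum_e\mathbb EX_e^2\Bigr)=\frac12\operatorname{Var}X+O(1).$$
Corollary 1.3.1 now gives
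$$\operatorname{Var}X=O(x). \tag{5}$$

To compute the variance, put $\eta_v=\mathbf 1[v\text{ is at }0^-]-x$ for $v\in P_j$. These variables are independent, with mean zero and variance $xy$. The indicators of $0^-$ and $0^+$ at $v$ are $x+\eta_v$ and $y-\eta_v$. Therefore
$$X=\mathbb EX+\sum_v\ell_v\eta_v+\sum_{\{v,v'\}}c_{vv'}\eta_v\eta_{v'},$$
where
$$\ell_v=\frac{a(v)x+u(v)-a(v)}{y}-\frac{b(v)y+d(v)-b(v)}{x},\qquad c_{vv'}=\frac{a(v,v')}{y}+\frac{b(v,v')}{x}.$$
Distinct squarefree monomials in the $\eta_v$ are orthogonal, so
$$\operatorname{Var}X=xy\sum_v\ell_v^2+\sum_{\{v,v'\}}\bigl(a(v,v')x+b(v,v')y\bigr)^2.$$
Since $y=1-x$ and $\ell_v=-\delta(v)+O(1/x)$, this equals
$$x^2\Bigl(\sum_{\{v,v'\}}\delta(v,v')^2-\sum_v\delta(v)^2\Bigr)+O(x).$$
Comparison with (5) proves (4). ∎

**Corollary 2.2.2.** In each rank of a connected Gaussian poset with $r$ minimal elements, at most $8r$ pairs fail the diamond property.

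*Proof.* The numbers $2-a(v)$ and $2-b(v)$ lie in $\{0,1,2\}$. By Theorem 2.1.3, each sums over $P_j$ to $2r_j-2(r_j-r)=2r$. Moreover,
$$\delta(v)^2\le(2-a(v))^2+(2-b(v))^2\le2(2-a(v))+2(2-b(v)).$$
The right side of (4) is therefore at most $8r$. ∎

**Example 2.2.3.** Take four elements $v_1,v_2,v_3,v_4$. Place one minimal element below $v_1,v_2$ and another below $v_3,v_4$. Place one maximal element above $v_2,v_3$ and another above $v_4,v_1$. This connected poset has the same rank sizes and numbers of covers as two disjoint diamonds, and it satisfies (3) at every rank. At the middle rank, the left side of (4) is $4$ and the right side is $0$. It is not Gaussian.

## 2.3. Distributive lattices

Identity (4) turns a condition on single elements into a condition on all pairs. The next theorem shows that this is enough to force a least element and a lattice structure.

**Theorem 2.3.1.** For a connected Gaussian poset $P$, the following are equivalent.

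(a) $P$ is a distributive lattice.

(b) $a(v)=b(v)$ for every $v\in P$.

(c) No three elements $v,v',v''$ of equal rank satisfy $\delta(v,v')>0>\delta(v,v'')$.

(d) Every pair of elements of equal rank has the diamond property.

When these hold, $P$ is isomorphic to a sublattice of $\mathbb Z^2$.

*Proof.* We have noted that (a) implies (d), and clearly (d) implies (b) and (c). By (4), condition (b) implies (d).

Suppose that (c) holds. For fixed $v$, the nonzero numbers $\delta(v,v')$ have the same sign, so $\delta(v)^2\ge\sum_{v'}\delta(v,v')^2$. The right side of (4) is then at least twice the left side. Both must vanish, which gives (d).

It remains to deduce (a) from (d). Let $A_j$ and $B_j$ be the multigraphs on $P_j$ with edge multiplicities $a(v,v')$ and $b(v,v')$. The components of $L_j$ correspond bijectively to those of $A_j$ and also to those of $B_{j+1}$. Under (d) we have $A_j=B_j$ for every $j$, so these correspondences identify the components of $P$ with those of $B_1$. The graph $B_1$ has no edges. Hence $r=1$ and every $L_j$ is connected. By Theorem 2.1.3, every $L_j$ is a path.

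We assign integer positions to the elements, one rank at a time, starting with position $1$ for the least element. Suppose that $P_j$ occupies the positions $c,c+2,\dots,c'$ in the order of the path $A_j$. An element of $P_{j+1}$ with two lower covers receives the mean of their positions.

An element of $P_{j+1}$ with one lower cover is an end of $L_j$, and it covers an end of $A_j$. It receives position $c-1$ or $c'+1$, according to which end it covers. If $r_j=1$, either side may be used, and two such elements go on opposite sides.

Then $P_{j+1}$ again occupies positions spaced by two, in the order of $B_{j+1}=A_{j+1}$. Elements of consecutive ranks are related exactly when their positions differ by one. The leftmost positions of consecutive ranks differ by one, as do the rightmost.

Send an element of rank $j$ and position $c$ to
$$\left(\frac{j+c}{2},\frac{j-c}{2}\right)\in\mathbb Z^2.$$
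Since $r_1=r_s=1$, the image is the set of lattice points weakly between two noncrossing north-east paths with common endpoints. The cover relations become the unit steps within this set. Its columns are intervals whose lower and upper endpoints weakly increase, and consecutive columns overlap. The set is therefore closed under coordinatewise minimum and maximum, and any two comparable points of it are joined by north and east unit steps inside it. Thus $P$ is a sublattice of $\mathbb Z^2$, and in particular is distributive. ∎

Stanley's question therefore has an affirmative answer if and only if the triple in condition (c) never occurs in a Gaussian poset. Identity (4) cannot exclude it alone: if the only nonzero values in a rank are $\delta(v,v')=1$ and $\delta(v,v'')=-1$, both sides equal $2$. We have not been able to rule out this configuration in general.

## Bibliography

1. M. Brion, *Points entiers dans les polyèdres convexes*, Ann. Sci. École Norm. Sup. (4) **21** (1988), 653–663.
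2. I. M. Gessel, *Multipartite $P$-partitions and inner products of skew Schur functions*, Contemp. Math. **34** (1984), 289–317.
3. S. Hopkins, *Order polynomial product formulas and poset dynamics*, arXiv:2006.01568.
4. R. A. Proctor, *Bruhat lattices, plane partition generating functions, and minuscule representations*, European J. Combin. **5** (1984), 331–350.
5. D. B. Rush and X. Shi, *On orbits of order ideals of minuscule posets*, arXiv:1108.5245.
6. R. P. Stanley, *Ordered structures and partitions*, Mem. Amer. Math. Soc. **119** (1972).
7. R. P. Stanley, *Enumerative Combinatorics*, Vol. 1, the exercise on Gaussian posets and its solution (Exercise 4.25 in the first edition; in Chapter 3 in the second edition).
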